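\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\ppi}{\boldsymbol{\pi}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{{\rm S}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\test}[1]{{\rm Test}(#1)}
\newcommand{\wg}[1]{|D#1|_w}
\newcommand{\bdiv}{\mathbf{div}}
\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A direct proof of the PDE characterization of $p$-minimizers\\ in metric measure spaces}
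\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gigli and Mondino which identifies the $p$-minimizers on a metric measure space with the distributional solutions of the $p$-Laplace equation. The proof starts from the definition of the Sobolev class and quotes no density, equivalence or reflexivity theorem for Sobolev spaces. It does not use the Poincar\'e inequality, which can therefore be removed from the statement. An example shows that the doubling condition cannot be removed as well.
\end{abstract}

\tableofcontents

\section{Introduction}

A Sobolev function $g$ on an open subset of $\R^d$ minimizes the $p$-energy exactly when it solves $\nabla\cdot(|\nabla g|^{p-2}\nabla g)=0$, and it does not matter whether the equation is tested with smooth or with Sobolev functions of compact support. Gigli and Mondino \cite[Theorem 4.2]{GM}, using the calculus of \cite{G}, proved the same on complete doubling metric measure spaces with a Poincar\'e inequality. There Lipschitz functions take the place of smooth ones, and the Sobolev class is defined through test plans.

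Their theorem has two parts. The passage between the energy and the equation is a few lines of convexity, and we keep their argument for it. The substantial part is the passage from Lipschitz to Sobolev test functions. In \cite{GM} this is obtained by combining two quoted theorems:
\begin{itemize}
\item the identification of the test plan Sobolev space with the Newtonian one \cite{AGS}, proved with the Hamilton--Jacobi equation for the Hopf--Lax semigroup, the gradient flow of the Cheeger energy, its entropy dissipation, and optimal transport;
\item the density of Lipschitz functions in the Newtonian space \cite{Sh}, \cite[Theorem 5.1]{BB}, proved with the Poincar\'e inequality, Lebesgue points, maximal functions and Lipschitz extension.
\end{itemize}
Both theorems have since been revisited. For the first, there are proofs of the density in energy by a minimax principle \cite{Sa}, by Smirnov's decomposition of currents \cite{LP} and by discrete paths \cite{EB}; these start from other definitions of the Sobolev class. The second can be replaced by reflexivity, which is obtained in \cite{ACD} from \cite{AGS} by $\Gamma$-convergence on doubling spaces, and more simply in \cite{AHM} under a Poincar\'e inequality.

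\bigskip

The purpose of this note is to replace this chain with one short argument. The theorem needs much less than the quoted results provide: neither the sharp value of the relaxed energy nor approximation in the sense of Lusin plays any role. Estimates up to a constant are enough, and they come in two steps.
\begin{itemize}
\item[1)] A bounded, compactly supported Sobolev function $f$ is an a.e.\ limit of Lipschitz functions whose slopes are bounded in $L^p$. Otherwise some bounded function $w$ separates $f$ from such functions. The segment of densities $1+tw$ is then carried by a test plan, and this plan violates the Sobolev inequality for $f$.
\item[2)] On a doubling space, convex combinations of such a sequence converge in the Sobolev seminorm. One just picks those whose difference quotients have almost minimal $L^p$ norm.
\end{itemize}
Apart from the elementary properties of weak gradients that are needed to state the theorem, we quote four general facts, none of which concerns Sobolev functions: the Hahn--Banach theorem, the uniform convexity of $L^p$, Kantorovich duality and Lisini's superposition principle. The last two are already part of the original proof, through \cite{AGS}.

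\bigskip

The density statement we arrive at, Proposition \ref{prop:dense}, is not new: it follows from \cite{AGS} and \cite{ACD}. Several ideas in its proof also have precedents. Approximating by convex duality is the approach of \cite{Sa,LP}, and building test plans from Wasserstein curves is that of \cite{AGS}. Lemma \ref{le:segment} is a non-sharp relative of Kuwada's lemma \cite{Ku,AGS} and of the comparisons between Wasserstein distances and negative Sobolev norms in \cite{Pe,Le,AES}. Step 2 adapts the uniformly convex norms of \cite{ACD,AHM}, with the difference quotients of \cite{KS}. The savings come from three places: a segment replaces the gradient flow, a comparison of two inf-convolutions replaces the Hamilton--Jacobi equation, and uniform convexity is applied to a single sequence, with no need to renorm the Sobolev space.

The two steps are carried out in Section \ref{se:approx}, and the main result, Theorem \ref{thm:main}, is proved in Section \ref{se:main}. Section \ref{se:ex}, which is not needed for the proof, shows that the theorem fails on general compact spaces.

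\section{Preliminaries}

\subsection{Metric measure spaces}
Except in Section \ref{se:ex}, we assume that
\begin{equation}\label{eq:mms}
\begin{split}
&(X,\sfd)\text{ is complete and separable, and $\mm$ is a Borel measure with}\\
&0<\mm(B_{2r}(x))\le C_D\,\mm(B_r(x))<\infty\qquad\forall x\in X,\ r>0.
\end{split}
\end{equation}
In particular closed bounded sets are compact. We fix conjugate exponents $p,q\in(1,\infty)$ and an open set $\Omega\subset X$, and write $\|\cdot\|_p$ for the norm of $L^p(X,\mm)$. The Lipschitz functions on $X$ with compact support in $\Omega$ form the space $\test\Omega$. The slope of a function $h$ is
\[
\lip h(x):=\limsup_{y\to x}\frac{|h(y)-h(x)|}{\sfd(x,y)},
\]
with value $0$ at isolated points. For a curve $\gamma$ we denote by $|\dot\gamma_t|$ its metric speed, and we put $\e_t(\gamma):=\gamma_t$.

Let $(Y,\sfd)$ be a compact metric space and $W_q$ the $q$-Wasserstein distance between probability measures on $Y$. We use the following two results.
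\begin{itemize}
\item \underline{Kantorovich duality} \cite[Theorem 5.10]{V}:
\begin{equation}\label{eq:kant}
W_q^q(\mu,\mu')=\sup_{\varphi\in C(Y)}\Big\{\int\min_{y\in Y}\big[\varphi(y)+\sfd^q(x,y)\big]\,\d\mu'(x)-\int\varphi\,\d\mu\Big\}.
\end{equation}
\item \underline{Superposition principle} \cite{Li}: if $W_q(\mu_s,\mu_t)\le L|t-s|$ for $s,t\in[0,1]$, there is a probability measure $\ppi$ on $C([0,1],Y)$, concentrated on absolutely continuous curves, with
\begin{equation}\label{eq:lisini}
(\e_t)_\sharp\ppi=\mu_t\quad\forall t\in[0,1],\qquad\iint_0^1|\dot\gamma_t|^q\,\d t\,\d\ppi\le L^q.
\end{equation}
\end{itemize}

\subsection{Sobolev classes}
\begin{definition}[Test plans and Sobolev class]
A $q$-test plan is a probability measure $\ppi$ on $C([0,1],X)$, concentrated on absolutely continuous curves, such that $\iint_0^1|\dot\gamma_t|^q\,\d t\,\d\ppi<\infty$ and $(\e_t)_\sharp\ppi\le C\mm$ for some $C$ and all $t$. A Borel function $f:X\to\R$ is in $\s^p(X)$ if some non-negative $G\in L^p(X,\mm)$ satisfies
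\begin{equation}\label{eq:sob}
\int|f(\gamma_1)-f(\gamma_0)|\,\d\ppi\le\iint_0^1G(\gamma_t)|\dot\gamma_t|\,\d t\,\d\ppi\qquad\text{for all $q$-test plans }\ppi.
\end{equation}
\end{definition}
As usual (see \cite{AGS,G}), there is an $\mm$-a.e.\ smallest such $G$, denoted by $\wg f$, and it is local:
\begin{equation}\label{eq:loc}
\wg f=\wg{\tilde f}\qquad\mm\text{-a.e.\ on }\{f=\tilde f\}.
\end{equation}
Directly from \eqref{eq:sob}, the map $f\mapsto\wg f$ is $\mm$-a.e.\ a seminorm, composing $f$ with a $1$-Lipschitz function does not increase $\wg f$, and $\wg h\le\lip h$ for $h\in\test X$. Moreover
\begin{equation}\label{eq:lsc}
f_n\to f\ \ \mm\text{-a.e.},\quad\liminf_{n\to\infty}\|\wg{f_n}\|_p\le M\qquad\Rightarrow\qquad f\in\s^p(X),\quad\|\wg f\|_p\le M.
\end{equation}
Indeed, take a weak limit of $\wg{f_n}$ along a subsequence realizing the $\liminf$. Fatou's lemma applies to the left side of \eqref{eq:sob}, while the right side is a bounded linear functional of $G\in L^p$ by H\"older's inequality.

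We write $g\in\s^p(\Omega)$ if on each compact $K\subset\Omega$ the function $g$ agrees with some $g_K\in\s^p(X)$, and the function $\wg g$, defined to be $\wg{g_K}$ on $K$, is in $L^p(\Omega,\mm)$. This is consistent by \eqref{eq:loc}. It covers the class $\s^p(\Omega)$ of \cite{GM}, where $g_K$ is the product of $g$ with a cut-off function.

\subsection{The objects $D^\pm f(\nabla g)$ and the divergence}
For $f,g\in\s^p(\Omega)$ and $\eps\neq0$ put
\[
Q_\eps:=\frac{\wg{(g+\eps f)}^p-\wg g^p}{p\,\eps}\in L^1(\Omega,\mm).
\]
By convexity $Q_\eps\le Q_{\eps'}$ $\mm$-a.e.\ for $\eps<\eps'$. Following \cite{G,GM}, one defines $D^\pm f(\nabla g)$ by
\begin{equation}\label{eq:dpm}
D^+f(\nabla g)\wg g^{p-2}=\lim_{\eps\downarrow0}Q_\eps,\qquad D^-f(\nabla g)\wg g^{p-2}=\lim_{\eps\uparrow0}Q_\eps.
\end{equation}
On $\{\wg g=0\}$ both limits vanish, since there $|Q_\eps|\le|\eps|^{p-1}\wg f^p$; on this set $D^\pm f(\nabla g)$ and the two products are taken to be $0$. The products are integrable, as they lie between $Q_{-1}$ and $Q_1$.

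\begin{definition}[Divergence]\label{def:div}
Let $h\ge0$ be a Borel function such that $D^\pm f(\nabla g)h\in L^1(\Omega,\mm)$ for all $f\in\test\Omega$. A Radon measure $\mu$ on $\Omega$ belongs to $\bdiv(h\nabla g)|_\Omega$ if
\[
-\int_\Omega D^+f(\nabla g)h\,\d\mm\le\int_\Omega f\,\d\mu\le-\int_\Omega D^-f(\nabla g)h\,\d\mm\qquad\forall f\in\test\Omega.
\]
If such a measure exists, we write $h\nabla g\in D(\bdiv,\Omega)$.
\end{definition}
In \cite{GM} the integrability is secured by asking $h\in L^q_{loc}(\Omega)$. For $p<2$ the weight $h=\wg g^{p-2}$ need not be in this space, and their theorem is to be read with the definition above.

\section{Approximation by test functions}\label{se:approx}

\subsection{A bounded approximating sequence}
\begin{lemma}[Segments are Lipschitz curves]\label{le:segment}
Let $\nu$ be a probability measure on a compact metric space $(Y,\sfd)$. Let $w$ be a Borel function with $|w|\le\frac12$, and $A\ge0$ a constant such that
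\begin{equation}\label{eq:dual}
\int hw\,\d\nu\le A\|\lip h\|_{L^p(\nu)}\qquad\text{for all Lipschitz }h:Y\to\R.
\end{equation}
Then $\mu_t:=(1+tw)\nu$, $t\in[0,1]$, are probability measures and $W_q(\mu_s,\mu_t)\le4qA|t-s|$.
\end{lemma}
\begin{proof}
Taking $h=\pm1$ gives $\int w\,\d\nu=0$, hence the first claim. Fix $s<t$ and $\varphi\in C(Y)$, and consider the Lipschitz functions
\[
v(x):=\min_{y\in Y}\big[\varphi(y)+\sfd^q(x,y)\big],\qquad u(x):=\min_{y\in Y}\big[\varphi(y)+2\sfd^q(x,y)\big].
\]
Clearly $v\le u\le\varphi$. Put $R:=(u-v)^{1/q}$. If $y$ is a minimum point for $u(x)$, then $v(x)\le u(x)-\sfd^q(x,y)$, that is $\sfd(x,y)\le R(x)$. So for every $z\in Y$
\[
u(z)-u(x)\le2\big(\sfd^q(z,y)-\sfd^q(x,y)\big)\le2q\big(R(x)+\sfd(x,z)\big)^{q-1}\sfd(x,z).
\]
Since $x$ and $z$ can be exchanged and $R$ is continuous, $\lip u\le2qR^{q-1}$.

Let $\rho:=\|R\|_{L^q(\nu)}$ and $\ell:=4qA(t-s)$. Using $u\le\varphi$, then \eqref{eq:dual} and $\mu_t\ge\frac12\nu$, we get
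\[
\int v\,\d\mu_t-\int\varphi\,\d\mu_s\le(t-s)\int uw\,\d\nu-\int R^q\,\d\mu_t\le\tfrac12\rho^{q-1}(\ell-\rho)\le\ell^q.
\]
By \eqref{eq:kant}, $W_q(\mu_s,\mu_t)\le\ell$.
\end{proof}

\begin{proposition}[Approximation with bounded slopes]\label{prop:bounded}
Let $f\in\s^p(X)$ be bounded, with compact support in $\Omega$. Then there are $f_n\in\test\Omega$ such that $f_n\to f$ $\mm$-a.e.\ and $\sup_n\|\lip f_n\|_p<\infty$.
\end{proposition}
\begin{proof}
We may assume $f\not\equiv0$. Pick $\chi\in\test\Omega$ with $0\le\chi\le1$ and $\chi=1$ on $\supp f$. Put $Y:=\supp\chi$, $\nu:=\mm|_Y/\mm(Y)$ and $M:=1+6q\|\wg f\|_{L^p(\nu)}$. We claim that $f$ is in the $L^1(\nu)$-closure of the convex set
\[
\mathcal K:=\big\{h:Y\to\R\text{ Lipschitz}\ :\ \|\lip h\|_{L^p(\nu)}\le M\big\},
\]
where slopes are computed in $Y$. If not, the Hahn--Banach theorem gives $w\in L^\infty(\nu)$, which we scale so that $|w|\le\frac12$, and $A\ge0$ with
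\[
\sup_{h\in\mathcal K}\int hw\,\d\nu=AM<\int fw\,\d\nu.
\]
By homogeneity \eqref{eq:dual} holds. Lemma \ref{le:segment} and the superposition principle give $\ppi$ as in \eqref{eq:lisini}, with $\mu_t=(1+tw)\nu\le\frac32\nu$ and $L=4qA$. This is a $q$-test plan, so \eqref{eq:sob} and H\"older's inequality yield
\[
\int fw\,\d\nu=\int\big(f(\gamma_1)-f(\gamma_0)\big)\,\d\ppi\le\big(\tfrac32\big)^{1/p}\|\wg f\|_{L^p(\nu)}\cdot4qA\le AM.
\]
This contradiction proves the claim.

Thus some $h_n\in\mathcal K$ converge to $f$ $\mm$-a.e.\ in $Y$. Truncation does not increase slopes, so we may assume $\inf f\le h_n\le\sup f$. Let $f_n:=\chi h_n$ on $Y$ and $f_n:=0$ elsewhere. Then $f_n\in\test\Omega$, $f_n\to f$ $\mm$-a.e., and $\lip f_n$ vanishes outside $Y$ and is at most $\lip h_n+\Lip(\chi)\sup|f|$ on $Y$.
\end{proof}

\subsection{Strong convergence}
For $r>0$ define a linear map $T_r:\test X\to L^p(X\times X,\mm\otimes\mm)$ by
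\[
T_rh(x,y):=\frac{h(y)-h(x)}{r\,\mm(B_r(x))^{1/p}}\quad\text{if }\sfd(x,y)<r,\qquad T_rh(x,y):=0\quad\text{otherwise}.
\]
The norm of this $L^p$ space is denoted by $\|\cdot\|$.

\begin{lemma}[Difference quotients]\label{le:quot}
There is a constant $C$, depending only on $C_D$, such that for all $h\in\test X$
\[
C^{-1}\|\wg h\|_p\le\liminf_{r\downarrow0}\|T_rh\|\le\limsup_{r\downarrow0}\|T_rh\|\le\|\lip h\|_p.
\]
\end{lemma}
\begin{proof}
Let $\theta_r(x):=\|T_rh(x,\cdot)\|_p$, so that $\|T_rh\|=\|\theta_r\|_p$. For $r\le1$ these functions are bounded by $\Lip(h)$ and vanish outside a fixed bounded set, and $\limsup_{r\downarrow0}\theta_r\le\lip h$. Fatou's lemma gives the last inequality.

For the first one we mollify $h$. Put $k(z,y):=(r-\sfd(z,y))^+$ and
\[
b(z):=\int k(z,y)\,\d\mm(y),\qquad h_r(z):=\frac1{b(z)}\int k(z,y)h(y)\,\d\mm(y).
\]
By doubling, $b(z)\ge\frac r2\mm(B_{r/2}(z))\ge c\,r\,\mm(B_{2r}(z))$ with $c:=1/(2C_D^2)$. The function $h_r$ is locally Lipschitz with compact support, hence in $\test X$, and $|h_r-h|\le r\Lip(h)$.

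Fix $x$, and let $B:=B_{2r}(x)$ and $I:=\int_B|h-h(x)|\,\d\mm$. We have $h_r=h(x)+a/b$, where $a(z):=\int k(z,y)(h(y)-h(x))\,\d\mm(y)$. The kernel is at most $r$, is $1$-Lipschitz in $z$, and vanishes for $z\in B_r(x)$, $y\notin B$. Hence $|a(x)|\le rI$, $\lip a(x)\le I$ and $\lip b(x)\le\mm(B)$. By the quotient rule and Jensen's inequality,
\[
\lip h_r(x)\le\frac I{b(x)}+\frac{rI\,\mm(B)}{b(x)^2}\le\Big(\frac1c+\frac1{c^2}\Big)\frac I{r\,\mm(B)}\le C\,\theta_{2r}(x).
\]
Therefore $\|\wg{h_r}\|_p\le C\|T_{2r}h\|$, and we conclude by \eqref{eq:lsc}.
\end{proof}

We use the uniform convexity of $L^p$ \cite{Cl} in this form: for all $a\ge0$ and $\eps>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:uc}
\|U\|<a+\delta,\quad\|V\|<a+\delta,\quad\big\|\tfrac12(U+V)\big\|>a-\delta\qquad\Rightarrow\qquad\|U-V\|\le\eps.
\end{equation}

\begin{proposition}[Density of test functions]\label{prop:dense}
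Let $f\in\s^p(X)$ have compact support in $\Omega$. Then $\inf\big\{\|\wg{(f-h)}\|_p:h\in\test\Omega\big\}=0$.
\end{proposition}
\begin{proof}
If $f^j$ is the truncation of $f$ at $\pm j$, then $\wg{(f-f^j)}$ is at most $\wg f$ and, by \eqref{eq:loc}, vanishes a.e.\ on $\{|f|\le j\}$. So it tends to $0$ in $L^p$, and we may assume that $f$ is bounded.

Take $(f_n)$ from Proposition \ref{prop:bounded} and let $\mathcal C_n\subset\test\Omega$ be the convex hull of $\{f_k:k\ge n\}$. Put
\[
N(h):=\limsup_{r\downarrow0}\|T_rh\|,\qquad a_n:=\inf_{\mathcal C_n}N.
\]
The sequence $(a_n)$ is non-decreasing, and it is bounded by Lemma \ref{le:quot}. Call $a$ its limit and choose $h_n\in\mathcal C_n$ with $N(h_n)<a+\frac1n$. Notice that $h_n\to f$ $\mm$-a.e.

Given $\eps>0$, take $\delta$ as in \eqref{eq:uc} and $n$ such that $\frac1n<\delta$ and $a_n>a-\delta$. For $k\ge n$ we have $\frac12(h_k+h_n)\in\mathcal C_n$, so
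\[
N(h_k)<a+\delta,\qquad N(h_n)<a+\delta,\qquad N\big(\tfrac12(h_k+h_n)\big)>a-\delta.
\]
With $U=T_rh_k$ and $V=T_rh_n$, the first two conditions in \eqref{eq:uc} hold for all small $r$, and the third holds for some arbitrarily small $r$. Hence $\liminf_{r\downarrow0}\|T_r(h_k-h_n)\|\le\eps$, and Lemma \ref{le:quot} gives $\|\wg{(h_k-h_n)}\|_p\le C\eps$. Letting $k\to\infty$ and using \eqref{eq:lsc}, we get $\|\wg{(f-h_n)}\|_p\le C\eps$.
\end{proof}

\section{Minimizers and the $p$-Laplace equation}\label{se:main}
Given $g\in\s^p(\Omega)$, let $\mathcal V$ be the vector space of all $f\in\s^p(X)$ with compact support in $\Omega$, and put
\[
E(f):=\frac1p\int_\Omega\wg{(g+f)}^p\,\d\mm,\qquad f\in\mathcal V.
\]
\begin{definition}[Minimizers]
The function $g$ is a $p$-superminimizer (resp.\ $p$-subminimizer) if $E(0)\le E(f)$ for all non-negative (resp.\ non-positive) $f\in\test\Omega$. It is a $p$-minimizer if it is both.
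\end{definition}

\begin{theorem}[Gigli--Mondino, without the Poincar\'e inequality]\label{thm:main}
Let $(X,\sfd,\mm)$ satisfy \eqref{eq:mms}, let $\Omega\subset X$ be open, $p\in(1,\infty)$ and $g\in\s^p(\Omega)$. The following conditions are equivalent.
\begin{itemize}
\item[i)] $g$ is a $p$-minimizer.
\item[ii)] Every $f\in\test\Omega$ satisfies
\begin{equation}\label{eq:pde}
-\int_\Omega D^+f(\nabla g)\wg g^{p-2}\,\d\mm\le0\le-\int_\Omega D^-f(\nabla g)\wg g^{p-2}\,\d\mm.
\end{equation}
\item[iii)] $\wg g^{p-2}\nabla g\in D(\bdiv,\Omega)$ and $0\in\bdiv(\wg g^{p-2}\nabla g)|_\Omega$.
\item[iv)] Every $f\in\s^p(X)$ with compact support in $\Omega$ satisfies \eqref{eq:pde}.
\end{itemize}
\end{theorem}
\begin{proof}
For $f\in\mathcal V$, monotone convergence in \eqref{eq:dpm} shows that the two integrals in \eqref{eq:pde} are, respectively,
\begin{equation}\label{eq:der}
\inf_{\eps>0}\frac{E(\eps f)-E(0)}\eps\qquad\text{and}\qquad\sup_{\eps<0}\frac{E(\eps f)-E(0)}\eps.
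\end{equation}
So \eqref{eq:pde} holds if and only if $E(0)\le E(\eps f)$ for all $\eps\in\R$. Thus (ii) says that $0$ minimizes $E$ on $\test\Omega$, and (iv) says that $0$ minimizes $E$ on $\mathcal V$.

\noindent$\mathbf{(i)\Leftrightarrow(ii)}$. By \eqref{eq:loc}, $E(f)+E(0)=E(\max\{f,0\})+E(\min\{f,0\})$. Hence minimality against test functions of constant sign is the same as minimality against all of them.

\noindent$\mathbf{(ii)\Leftrightarrow(iii)}$. This is Definition \ref{def:div} with $\mu=0$.

\noindent$\mathbf{(ii)\Leftrightarrow(iv)}$. The triangle inequality gives $|E(f)^{1/p}-E(h)^{1/p}|\le\|\wg{(f-h)}\|_p$. By Proposition \ref{prop:dense}, $E$ has the same infimum on $\test\Omega$ as on $\mathcal V$.
\end{proof}

\begin{remark}[Sub/superminimizers]{\rm
The approximations built in Section \ref{se:approx} are non-negative when $f$ is, and non-positive when $f$ is. So \eqref{eq:der} also gives the one-sided result \cite[Theorem 4.3]{GM}: $g$ is a $p$-superminimizer if and only if the first inequality in \eqref{eq:pde} holds for all non-negative $f\in\test\Omega$, or equivalently for all non-negative $f\in\mathcal V$. For subminimizers one takes non-positive $f$.
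}\fr\end{remark}

\section{An example without doubling}\label{se:ex}
Proposition \ref{prop:bounded} is valid on every compact metric measure space with full support, and so is the density in energy of \cite{AGS}. The following example shows that neither suffices for the theorem. Products of intervals were used in \cite{ACD} to produce a non-reflexive Sobolev space; here we also truncate the distance on each factor.

\begin{proposition}[Failure of (i) $\Rightarrow$ (iv)]
Let $X=\Omega:=\prod_{i\ge1}[0,2^{-i}]$, let $\mm$ be the product of the normalized Lebesgue measures, and put
\[
\sfd(x,y):=\sum_{i\ge1}\min\{|x_i-y_i|,\,2^{-i}/i\},\qquad g(x):=\sum_{i\ge1}x_i.
\]
Then $X$ is compact and, for every $p\in(1,\infty)$, $g$ is a $p$-minimizer that does not satisfy {\rm(iv)}.
\end{proposition}
\begin{proof}
The distance induces the product topology, so $X$ is compact. The partial sums of $g$ are Lipschitz with slope at most $1$. By \eqref{eq:lsc}, $g\in\s^p(X)$ and $\|\wg g\|_p\le1$.

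Let $h$ be Lipschitz, $i\ge1$ and $\theta\in(0,1)$. Draw $x$ according to $\mm$ conditioned on $x_i\le(1-\theta)2^{-i}$, and increase its $i$-th coordinate at the constant rate $\theta2^{-i}$ for unit time. The law $\ppi$ of this curve is a $q$-test plan with $(\e_t)_\sharp\ppi\le\mm/(1-\theta)$. The curves have metric speed $\theta2^{-i}$, but their endpoints are at distance at most $2^{-i}/i$. So \eqref{eq:sob}, applied to $g+h$ and multiplied by $2^i$, gives
\[
\theta-\frac{\Lip(h)}i\le\frac\theta{1-\theta}\int\wg{(g+h)}\,\d\mm.
\]
Letting $i\to\infty$ and then $\theta\downarrow0$, we find $\|\wg{(g+h)}\|_p\ge1\ge\|\wg g\|_p$. Thus $g$ is a $p$-minimizer, and $h=0$ gives $E(0)=1/p$. Since $-g\in\mathcal V$ and $E(-g)=0$, condition (iv) fails by \eqref{eq:der}.
\end{proof}

\begin{remark}{\rm
The same inequality shows that Lipschitz functions are not dense in norm in the Sobolev space $W^{1,p}$ of this compact space. We have not found such an example in the literature; compare \cite[Section 8]{BB2}.
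}\fr\end{remark}

\end{document}
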